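\documentclass[aps,twocolumn,nofootinbib,prl]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\LambdaH}{\Lambda_{\textrm{H}}}
\newcommand{\LambdaF}{\Lambda_{\textrm{F}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\hb}{{\hat\beta}}
\allowdisplaybreaks[1]

\begin{document}

\title{Quark Mixing and CP Violation from Flavor Locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the renormalizable flavon potential introduced by Knapen and Robinson, which separates the fermion mass hierarchies from flavor violation, can also determine the entire quark mixing matrix. No new fields or operators are needed. For any three-generation mixing matrix we construct real couplings whose global minimum produces it, and is unique up to flavor rotations and CP. The phase therefore arises spontaneously. The flavons stay exactly rank-1 and their misalignment can be made arbitrarily small, so each mass is still set by its own flavor-blind operator. The couplings are tuned, and we show that within this potential both the misalignment and the form of the tuning are unavoidable.
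\end{abstract}
\maketitle

\textbf{Introduction.}
A theory of flavor must account for two sets of numbers in the Standard Model (SM): the fermion masses, and the angles and phase that mix the generations. In Froggatt-Nielsen models \cite{FN} one set of horizontal charges controls both. Knapen and Robinson \cite{KR} showed that the two can be separated. They gave each quark its own flavon, and found that the general renormalizable potential drives these flavons into an aligned, rank-1 configuration. Each mass is then set by a flavor-blind operator, whose dynamics may lie far below the scale of flavor breaking. This mechanism is now known as flavor locking \cite{AGRT}.

Flavor locking has so far not determined a realistic Cabibbo-Kobayashi-Maskawa (CKM) matrix. For aligned flavons the potential is linear in the squared moduli of the CKM elements, and so it is minimized by a permutation matrix. The same obstruction is familiar from models with one flavon per sector \cite{AGMR,AGIM}. With special couplings Ref.~\cite{KR} obtained one undetermined angle, and expected the rest to need further perturbations, such as irrelevant operators or new interactions. In Ref.~\cite{AGRT} a permutation symmetry makes the whole CKM matrix a flat direction. A second Higgs doublet then gives $|V_{cb}|$ and $|V_{ub}|$ of the observed order, but the underlying angles remain flat. Outside this framework, Fong and Nardi obtained realistic masses and mixings numerically, from a renormalizable potential with four auxiliary multiplets and explicit CP-violating phases \cite{FoNa,Nardi}. More recently Banks and McCullough noted that four or more triplets, interacting through their pairwise overlaps, can have isolated vacua with generic orientations \cite{BM}. We use a similar competition among overlaps, but must keep the flavons close to alignment.

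In this Letter we prove that the six flavons and the CP-conserving potential of Ref.~\cite{KR} already suffice to fix all three angles and the phase. They can take any values, including the observed ones, at the global minimum of the tree-level potential. The separation of masses from mixings survives, up to corrections that we bound.

\textbf{Strategy.}
The flavons $\lambda_\alpha$, $\alpha=u,c,t$, and $\lambda_\ha$, $\ha=d,s,b$, are bifundamentals of $U(3)_Q\times U(3)_U$ and $U(3)_Q\times U(3)_D$ respectively. We number each set $1,2,3$, and use $f,g$ for any of the six. Each flavon is odd under its own parity $P_f$. The up-type Yukawas come from the portal \cite{KR}
\begin{equation}
	\label{eqn:portal}
	H^\dagger \bar Q_L \sum_\alpha \frac{s_\alpha}{\LambdaH}\frac{\lambda_\alpha}{\LambdaF}\,U_R\,,
\end{equation}
in which the $s_\alpha$ are flavor singlets, and likewise for the down-type Yukawas. Hereafter $\LambdaF=1$.

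We seek vacua of the `\emph{rank-1, nearly aligned}' form
\begin{align}
	\langle\lambda_f\rangle &= \ell_f v_f^\dagger\,,\notag\\
	v_f^\dagger v_g=\delta_{fg}\,,\quad &\ell_f^\dagger \ell_g=\delta_{fg}+\cO(\epsilon)\,,\label{eqn:pattern}
\end{align}
where the second line applies within each sector. At $\epsilon=0$ this is the locked configuration of Ref.~\cite{KR}: the left vectors $\ell_f$ form two orthonormal frames, whose relative orientation is the mixing matrix $\cV$. If the frames are rigid, the energy is linear in the squared moduli of $\cV$. In fact each frame exerts forces on the vectors of the other, which yield by an amount of order $\epsilon$. The energy released is not linear in these moduli, and we arrange for it to fix all of $\cV$.

Specifically, we show that there is an $\epsilon_0>0$ with the following property. For every unitary $3\times3$ matrix $\cV_0$ and every $0<\epsilon<\epsilon_0$, there are real couplings such that:
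\begin{enumerate}
	\item[(i)] Every global minimum has the form \eqref{eqn:pattern}.
	\item[(ii)] The global minimum is unique up to flavor rotations and CP, and has $\cV=\cV_0$.
	\item[(iii)] If the Jarlskog invariant \cite{Jarlskog} $J(\cV_0)\neq0$, then (i), the uniqueness, and the spontaneous breaking of CP persist on an open set of couplings, over which $\cV$ varies continuously.
\end{enumerate}
Neither $\epsilon_0$ nor the constant in $\cO(\epsilon)$ depends on $\cV_0$, so small mixing angles do not require a smaller $\epsilon$.

We first give algebraic conditions that single out $\cV_0$. We then choose couplings for which the potential enforces them, and show that the form of this choice is necessary. Finally we compute the quark masses, the physical CKM matrix and the flavor-violating couplings of the hierarchy sector.

\textbf{Algebraic Conditions.}
We write $\|M\|^2=\Tr(M^\dagger M)$, use $\circ$ for the entrywise product, and let $\diag\,M$ be the vector of diagonal entries of $M$. A real three-vector is read as a diagonal matrix when it is multiplied by $\cV$, added to a matrix, or placed in a trace.

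\emph{Frames --} Let $L$ and $\hat L$ be the matrices whose columns are the $\ell_\alpha$ and the $\ell_\ha$. Near alignment they have polar decompositions
\begin{equation}
	\label{eqn:polar}
	L=U(1+\Delta)^{1/2}\,,\qquad \hat L=\hat U(1+\hat\Delta)^{1/2}\,,
\end{equation}
with $U,\hat U$ unitary. The Hermitian matrices $\Delta=L^\dagger L-1$ and $\hat\Delta=\hat L^\dagger\hat L-1$ measure the departure from orthonormality. Together with $\cV\equiv U^\dagger\hat U$ they are coordinates on the left vectors modulo $U(3)_Q$. The up-down overlaps $\ell_\alpha^\dagger\ell_\ha$ are the entries of
\begin{equation}
	\label{eqn:W}
	W=(1+\Delta)^{1/2}\,\cV\,(1+\hat\Delta)^{1/2}\,.
\end{equation}
Rephasing an $\ell_f$ is equivalent to a $U(3)_U$ or $U(3)_D$ rotation, and it rephases a row or column of $\cV$. CP acts by complex conjugation.

\emph{Moduli --} Define $B_{\alpha\ha}=|\cV_{\alpha\ha}|^2$. For three generations $B$ determines $\cV$ up to rephasing and conjugation \cite{BL,JM}: in the standard parametrization $B_{13}$, $B_{12}$ and $B_{23}$ fix the angles, and $B_{21}$ fixes the cosine of the phase. The same relations show that these four entries are smooth local coordinates on mixing matrices, modulo rephasing, wherever $J\neq0$. Let $B^0$ be the moduli matrix of $\cV_0$. Then $\delta B=B-B^0$ lies in the four-dimensional space $\cT$ of real matrices whose rows and columns sum to zero.

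\emph{Locking conditions --} Fix the vectors
\begin{equation}
	\label{eqn:Awp}
	A=(1,0,-1)\,,\quad w=(1,1,2)\,,\quad p=(1,0,0)\,,
\end{equation}
and suppose that $\delta B\in\cT$ satisfies
\begin{equation}
	\label{eqn:lock}
	\delta B^TA=0\,,\qquad \delta B\,p-2A\circ(\delta B\,w)=0\,.
\end{equation}
The first condition makes the rows of $\delta B$ equal to $z$, $-2z$ and $z$, for some $z$ with $z_1+z_2+z_3=0$. The second then reads $z\cdot p=z\cdot w=0$, so $z=0$. Hence eqs.~\eqref{eqn:lock} hold if and only if $B=B^0$. Note that if the entries of $w$ were equal, one direction in $\cT$ would remain free.

\textbf{Potential.}
Let $X_f=\lambda_f\lambda_f^\dagger$ and $x_f=\Tr X_f$. The renormalizable, CP-conserving potential of Ref.~\cite{KR} may be regrouped as
\begin{align}
	V&=\sum_f\Big[\mu_1^f(x_f-r_f^2)^2+\mu_2^f\big(x_f^2-\Tr X_f^2\big)\Big]\notag\\
	&\quad+\sum_{f<g}\mu_3^{fg}\big(x_f+x_g-r_f^2-r_g^2\big)^2\notag\\
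	&\quad+\sum_{f<g}\omega_{fg}\Tr(X_fX_g)+{\sum_{f<g}}'R_{fg}(\lambda_f\lambda_g^\dagger)\,,\label{eqn:V}
\end{align}
where the primed sum runs over pairs in the same sector. In the notation of that paper, $\omega=\mu_6+2\mu_{5,1}$ for such pairs, while $\omega=\nu_1$ and $\mu_3=\nu_2$ for up-down pairs. The remaining operators are
\begin{align}
	R(N)&=\mu_6\|N\|^2-2\mu_{5,1}\,\mathrm{Re}\,\Tr N^2+\mu_{5,2}\|N-N^\dagger\|^2\notag\\
	&\quad+\sum_\pm\mu_{4,\pm}\big|\Tr(N^\dagger\pm N)\big|^2\,.
\end{align}
We take $\mu_{1,2}>0$, $\mu_6>2\mu_{5,1}$, and all other quartics non-negative. Then $V$ grows at large fields, and $R(N)\geq(\mu_6-2\mu_{5,1})\|N\|^2$ is positive definite.\footnote{If the parities are promoted to $U(1)$ symmetries \cite{KR,AGRT}, $R$ becomes a combination of $\|N\|^2$ and $|\Tr N|^2$. Our results are unchanged as long as it is positive definite, and CP is then an accidental symmetry of the potential.}

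\emph{Rank-1 --} Without the $R$ terms, $V$ depends only on the $X_f$. Vary one $X_f$ at fixed trace. The potential is then a linear function plus the strictly concave term $-\mu_2^f\Tr X_f^2$. It can be minimized only at an extreme point of the convex set $\{X\geq0,\ \Tr X=x_f\}$, that is, at $X_f=\ell_f\ell_f^\dagger$. For any such $X_f$, the $R$ terms reach their minimum of zero if the $v_f$ are orthonormal in each sector, and for non-zero $\ell_f$ only then. The global minima of $V$ therefore have $\lambda_f=\ell_fv_f^\dagger$, where the left vectors minimize
\begin{equation}
	\label{eqn:E}
	E=V_{\rm rad}(x)+\sum_{f<g}\omega_{fg}\,|\ell_f^\dagger\ell_g|^2\,.
\end{equation}
Here $V_{\rm rad}$ collects the $\mu_1$ and $\mu_3$ terms. This reduction is exact. It uses only $\mu_2>0$, the positivity of $R$ and the growth of $V$, which are all open conditions. The unit rank is also protected by symmetry, since the vacuum preserves each $P_f$ combined with the right-handed reflection $1-2v_fv_f^\dagger$.

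\emph{Couplings --} Set $\mu_3^{fg}=0$ and
\begin{gather}
	\mu_1^f=1\,,~~r_f^2=\tfrac32~~(f\neq b)\,,\qquad \mu_1^b=\tfrac23\,,~~r_b^2=\tfrac74\,,\notag\\
	\omega_{\alpha\beta}=1\,,\qquad \omega_{ds}=\tfrac32\,,\qquad \omega_{db}=\omega_{sb}=\tfrac43\,.\label{eqn:fixed}
\end{gather}
Only the nine cross couplings depend on the target. We choose
\begin{equation}
	\label{eqn:nu}
	\nu_1^{\alpha\ha}=1+\epsilon\,(a_\alpha+b_\ha)+\epsilon^2(c_{\alpha\ha}+\gamma_{\alpha\ha})\,,
\end{equation}
in which
\begin{gather}
	a=A-h\,,\qquad b=p-\xi\,,\notag\\
	c_{\alpha\ha}=A_\alpha^2w_\ha-A_\alpha\xi_\ha-h_\alpha b_\ha\,,\notag\\
	\xi=B^{0\,T}\!A\,,\qquad h=B^0p-2A\circ(B^0w)-A\,.\label{eqn:abc}
\end{gather}
The matrix $\gamma\in\cT$ is an $\cO(\epsilon)$ correction that is fixed in the appendix. We omit it for now.

Define $\kappa_{\ha\hb}=w_\ha+w_\hb-\delta_{\ha\hb}$, whose entries are positive. Expanding the squares shows that at $\epsilon=0$ the energy is, up to a constant,
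\begin{equation}
	\label{eqn:E0}
	E_0=\frac12\Big\|\sum_f\ell_f\ell_f^\dagger-2\Big\|^2+\frac12|\diag\,\Delta|^2+\frac12\sum_{\ha,\hb}\frac{|\hat\Delta_{\ha\hb}|^2}{\kappa_{\ha\hb}}\,.
\end{equation}
The first norm equals $\|\Delta+\cV\hat\Delta\cV^\dagger\|$. Hence $E_0$ is a positive definite quadratic form in $(\Delta,\hat\Delta)$. It vanishes precisely on the locked configurations, with $\cV$ arbitrary.

\emph{Mixing potential --} Now turn on $\epsilon$, and write $\Delta=\epsilon D$, $\hat\Delta=\epsilon\hat D$ and $S=D+\cV\hat D\cV^\dagger$. From eq.~\eqref{eqn:W},
\begin{align}
	\sum_{\alpha,\ha}(a_\alpha+b_\ha)|W_{\alpha\ha}|^2&=\Tr\,a+\Tr\,b\\
	&\quad+\epsilon\,\Tr\big[(a+\cV b\cV^\dagger)S\big]+\cO(\epsilon^2)\,.\notag
\end{align}
Dropping constants, $E=\epsilon^2Q+\cO(\epsilon^3)$ with
\begin{align}
	Q&=\tfrac12\|S\|^2+\tfrac12|\diag\,D|^2+\tfrac12\sum|\hat D_{\ha\hb}|^2/\kappa_{\ha\hb}\notag\\
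	&\quad+\Tr\big[(a+\cV b\cV^\dagger)S\big]+\sum c_{\alpha\ha}B_{\alpha\ha}\,.\label{eqn:Q}
\end{align}

The choice \eqref{eqn:abc} makes $Q$ a sum of squares. Let $\hat A=\cV^\dagger A\cV$, and define
\begin{align}
	\rho_1&=S+\cV b\cV^\dagger-h\,,&\rho_2&=\diag\,D+A\,,\notag\\
	\rho_3&=\hat D+\kappa\circ\hat A\,,&\rho_4&=\delta B^TA\,.
\end{align}
Then, up to a constant,
\begin{equation}
	\label{eqn:SOS}
	2Q=\|\rho_1\|^2+|\rho_2|^2+\sum\frac{|(\rho_3)_{\ha\hb}|^2}{\kappa_{\ha\hb}}+|\rho_4|^2\,.
\end{equation}
To check this, note that $\Tr(AD)+\Tr(\hat A\hat D)=\Tr(AS)$, so the terms linear in $D$ and $\hat D$ agree with eq.~\eqref{eqn:Q}. For the terms that depend only on $\cV$, use
\begin{equation}
	\sum\kappa_{\ha\hb}|\hat A_{\ha\hb}|^2=2\sum A_\alpha^2w_\ha B_{\alpha\ha}-|B^TA|^2\,.
\end{equation}
The last term cancels against $|\rho_4|^2=|B^TA-\xi|^2$. What remains in $2Q$ is $2\sum(A_\alpha^2w_\ha-A_\alpha\xi_\ha-h_\alpha b_\ha)B_{\alpha\ha}$, as required.

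At fixed $\cV$, the matrices $\rho_1$ and $\rho_3$ may be used as independent variables in place of $D$ and $\hat D$. The vector $\rho_2$ is then determined. Since $\diag[\cV(\kappa\circ\hat A)\cV^\dagger]=2A\circ(Bw)-BB^TA$, one finds
\begin{gather}
	\diag\,\rho_1-\rho_2-\diag(\cV\rho_3\cV^\dagger)=\zeta\,,\notag\\
	\zeta\equiv\delta B\,p-2A\circ(\delta B\,w)+B\,\delta B^TA\,.\label{eqn:zeta}
\end{gather}
We minimize eq.~\eqref{eqn:SOS} under this constraint with a Lagrange multiplier $t$. This gives $\rho_1=t$, $\rho_2=-t$ and $\rho_3=-\kappa\circ(\cV^\dagger t\cV)$, and the constraint becomes $\Sigma t=\zeta$, where
\begin{equation}
	\Sigma_{\alpha\beta}=2\big[1+(Bw)_\alpha\big]\delta_{\alpha\beta}-(BB^T)_{\alpha\beta}\,.
\end{equation}
The leading effective potential for the mixing matrix is therefore $\epsilon^2q$, with
\begin{equation}
	\label{eqn:q}
	q=\tfrac12\big|\delta B^TA\big|^2+\tfrac12\,\zeta^T\Sigma^{-1}\zeta\,.
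\end{equation}

A doubly stochastic matrix has unit operator norm, and $1\leq(Bw)_\alpha\leq2$, so the eigenvalues of $\Sigma$ lie between $3$ and $6$. It follows that $24q$ is at least the sum of the squared norms of the two left-hand sides in eqs.~\eqref{eqn:lock}. These are linear in $\delta B$ and vanish together only at $\delta B=0$. Hence
\begin{equation}
	\label{eqn:growth}
	q\geq k\,\|\delta B\|^2\,,
\end{equation}
with a constant $k>0$ that is independent of $\cV$ and $\cV_0$. The potential thus enforces the locking conditions. In the appendix we show that the higher orders in $\epsilon$ move the global minimum only by $\delta B=\cO(\epsilon)$, and that $\gamma$ removes this shift exactly. This establishes (i)--(iii).

As an example, take $B^0_{\alpha\ha}=1/3$. Then $a=(\frac{13}{3},-\frac13,-5)$, $b=(1,0,0)$ and
\begin{equation}
	c=\begin{pmatrix}13/3&1&2\\-1/3&0&0\\-3&1&2\end{pmatrix}\,.
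\end{equation}
With $\gamma=0$, every global minimum of this CP-conserving potential has $|J|=1/(6\sqrt3)+\cO(\epsilon)$, close to the largest possible value.

\emph{Necessity --} Neither the misalignment nor the structure of eq.~\eqref{eqn:nu} can be avoided. Consider arbitrary couplings, and any stationary point of $E$ with non-zero $\ell_f$. Absorb the lengths into $\tilde\omega_{fg}=\omega_{fg}x_fx_g$ and $\tilde\nu_{\alpha\ha}=\tilde\omega_{\alpha\ha}$. For this argument only, build $\Delta$, $\hat\Delta$ and $\cV$ from the unit vectors $e_f=\ell_f/|\ell_f|$. Suppose their overlaps within each sector are at most $\eta\ll1$.

Stationarity makes $e_f$ an eigenvector of $\sum_{g\neq f}\tilde\omega_{fg}e_ge_g^\dagger$, with some eigenvalue $k_f$. Projecting on the frame of the other sector gives
\begin{equation}
	(\tilde\nu_{\alpha\ha}-k_\alpha)\cV_{\alpha\ha}=\cO(\eta)\,,\quad(\tilde\nu_{\alpha\ha}-k_\ha)\cV_{\alpha\ha}=\cO(\eta)\,.
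\end{equation}
If no element of $\cV$ vanishes, then $\tilde\nu_{\alpha\ha}=\nu_0+\cO(\eta)$ for a single number $\nu_0$. For $\eta=0$ all nine couplings are equal, and the energy of aligned frames does not depend on $\cV$. An exactly locked vacuum with full mixing is therefore never isolated, and is degenerate with $\cV=1$.

For $\eta>0$, rotate the three $e_\ha$ rigidly. Only the cross energy changes, and it equals
\begin{equation}
	\nu_0\big[3+\Tr(\Delta\cV\hat\Delta\cV^\dagger)\big]+\sum(\tilde\nu_{\alpha\ha}-\nu_0)|W_{\alpha\ha}|^2\,.
\end{equation}
This is $\sum\tilde\nu_{\alpha\ha}B_{\alpha\ha}+\cO(\eta^2)$, and the same holds for its derivatives in $\cV$. If $J\neq0$ the variations of $B$ span $\cT$, so stationarity requires the component of $\tilde\nu$ in $\cT$ to be $\cO(\eta^2)$. The orthogonal complement of $\cT$ consists of sums of a row term and a column term. Hence
\begin{equation}
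	\label{eqn:nec}
	\tilde\nu_{\alpha\ha}=\nu_0+a'_\alpha+b'_\ha+\cO(\eta^2)\,,\qquad a',b'=\cO(\eta)\,,
\end{equation}
with constants that depend only on a lower bound on $|J|$ and an upper bound on the $|\tilde\omega|$. Every nearly aligned vacuum with $J\neq0$ thus has cross couplings of the form \eqref{eqn:nu}, once the lengths are absorbed.

\textbf{SM Hierarchies.}
\emph{Quark Sector --} Let $y_f=|\langle s_f\rangle|/\LambdaH$. The phases of the $\langle s_f\rangle$ can be absorbed into the right-handed quarks. In the bases given by $U$ and the $v_\alpha$, the up-type Yukawa matrix from eq.~\eqref{eqn:portal} is
\begin{equation}
	\label{eqn:Y}
	Y=G^{1/2}\,y=O\,\bar y\,K^\dagger\,,\qquad G=1+\Delta\,,
\end{equation}
where $O$ and $K$ are unitary, $y$ is diagonal, and $\bar y$ is the diagonal matrix of physical Yukawas. The ratios $\bar y_\alpha/y_\alpha$ lie between the smallest and largest eigenvalues of $G^{1/2}$, so
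\begin{equation}
	\label{eqn:mass}
	\bar y_\alpha=y_\alpha\big[1+\cO(\epsilon)\big]\,.
\end{equation}
The correction is multiplicative: the top Yukawa does not feed into the lighter masses, however steep the hierarchy.

Assume that $\tau_1=(y_1/y_2)^2$ and $\tau_2=(y_2/y_3)^2$ are bounded by a fixed number below one. The third column of $O$ is the top eigenvector of $G^{1/2}(y/y_3)^2G^{1/2}$, and the first is the top eigenvector of $G^{-1/2}(y_1/y)^2G^{-1/2}$. The second is orthogonal to both. These two matrices are smooth in $\Delta$ and $\tau_{1,2}$, including at $\tau_i=0$, and their top eigenvalues are uniformly isolated. With its diagonal chosen positive, $O$ is therefore smooth in $(\Delta,\tau)$ and equals $1$ at $\Delta=0$. So $O-1$ and $\partial O/\partial\tau_i$ are both $\cO(\epsilon)$. The same applies to the down-type rotation $\hat O$. The physical mixing matrix $\cV_{\rm ckm}=O^\dagger\cV\hat O$ then obeys
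\begin{align}
	\cV_{\rm ckm}&=\cV_0+\cO(\epsilon)\,,\notag\\
	\cV_{\rm ckm}&=\cV_{\rm ckm}\big|_{\tau=0}+\cO(\epsilon\,\tau_{\max})\,,\label{eqn:ckm}
\end{align}
where $\cV_{\rm ckm}|_{\tau=0}$ depends on the flavor sector alone. In the SM the largest ratio is $\tau_{\max}\simeq(m_d/m_s)^2\approx3\times10^{-3}$. The mixing is thus independent of the hierarchy sector to high accuracy, and any mechanism for the $\langle s_f\rangle$, such as the discrete charges of Ref.~\cite{KR}, may be used.

The $\cO(\epsilon)$ shifts can be compensated exactly. Given a target $\cV_*$ and non-degenerate Yukawas $y^*_f$, consider the map
\begin{equation}
	(\cV_0,\,y_f)\mapsto\big(O\,\cV_*\hat O^\dagger,\ y^*_f\,y_f/\bar y_f\big)\,,
\end{equation}
evaluated in the vacuum $\cV=\cV_0$. It is continuous, and for small $\epsilon$ it sends a small closed ball around $(\cV_*,\ln y^*)$ into itself. By Brouwer's theorem it has a fixed point, at which $\cV_{\rm ckm}=\cV_*$ and $\bar y=y^*$. If $\cV_0$ could be rephased to be real, then so could $\Delta$ and $\hat\Delta$, which are unique at fixed $\cV$, and hence so could $\cV_*$. For the observed CKM matrix we therefore have $J(\cV_0)\neq0$. Statement (iii) then applies, and in particular all the quartics in eq.~\eqref{eqn:V} may be taken strictly positive.

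\emph{Lepton Sector --} Nothing above assumes small angles. For Dirac neutrinos with non-degenerate masses, a second copy of the potential with symmetry $U(3)_L\times U(3)_E\times U(3)_N$ produces any lepton mixing matrix, including its phase, at a vacuum that is unique in the same sense.

\textbf{BSM Applications.}
The main attraction of flavor locking is that $\LambdaH$ can be low, because the hierarchy sector couples diagonally in the mass basis. Misalignment spoils this only slightly. A fluctuation $\delta s_\alpha/\langle s_\alpha\rangle$ has the mass-basis Yukawa coupling $\Gamma^\alpha=O^\dagger Y\Pi_\alpha K$, where $\Pi_\alpha$ projects on the $\alpha$-th entry. From eq.~\eqref{eqn:Y},
\begin{equation}
	\Gamma^\alpha=(G^{1/2}O)^\dagger\,\Pi_\alpha\,(G^{-1/2}O)\,\bar y=\bar y\,K^\dagger\Pi_\alpha K\,.
\end{equation}
The first form gives $|\Gamma^\alpha_{ij}|=\cO(\epsilon\,\bar y_j)$ for $i\neq j$. The second shows that $\bar y^{-1}\Gamma^\alpha$ is Hermitian, so $|\Gamma^\alpha_{ij}|=(\bar y_i/\bar y_j)|\Gamma^\alpha_{ji}|$. For $i$ lighter than $j$, therefore,
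\begin{equation}
	|\Gamma^\alpha_{ji}|=\cO(\epsilon\,\bar y_i)\,,\qquad|\Gamma^\alpha_{ij}|=\cO(\epsilon\,\bar y_i^2/\bar y_j)\,.
\end{equation}
Every flavor-changing coupling is suppressed both by $\epsilon$ and by the \emph{lighter} Yukawa. For instance, if $s_\ha\propto\sigma^n$ for a scalar $\sigma$, its $d$--$s$ couplings are at most of order $n\epsilon\,m_d/\langle\sigma\rangle$. They can be reduced by lowering $\epsilon$ while the CKM matrix is held fixed.

\textbf{Conclusions.}
The minimal flavor-locking potential can determine a complete mixing matrix, with spontaneous CP violation, at its global minimum. The mixing is fixed by a small misalignment of the flavons, which cannot vanish but can be made as small as desired. Their unit rank is exact, and the masses remain under the control of a separate, flavor-blind sector. The results hold at tree level, and we have not computed a numerical value for $\epsilon_0$. The small size of the CKM angles is accommodated rather than explained, and the cross couplings must be tuned to the form \eqref{eqn:nec}. Since that form is necessary, it is what any symmetry or ultraviolet completion of this potential must supply in order to make such a vacuum natural.

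\textbf{Appendix.}
Here we control all orders in $\epsilon$ and complete the proof of (i)--(iii). Let $\theta=(\epsilon,B^0,\gamma)$, with $B^0$ doubly stochastic, $\gamma\in\cT$ and $\|\gamma\|\leq1$. The couplings are polynomial in $\theta$, so by compactness all constants below are uniform in $B^0$ and $\gamma$.

Up to a constant, $E=E_0+\sum(\nu_1^{\alpha\ha}-1)|W_{\alpha\ha}|^2$. The perturbation is bounded by $\cO(\epsilon)(\sum_fx_f)^2$, while $E_0\geq(\sum_fx_f-6)^2/6$. Comparison with a locked configuration shows that every global minimum has $E_0=\cO(\epsilon)$, and hence $\Delta,\hat\Delta=\cO(\sqrt\epsilon)$. In particular the $\ell_f$ are non-zero and eq.~\eqref{eqn:polar} applies.

On a fixed small ball in $(\Delta,\hat\Delta)$, $E$ is a positive definite quadratic form plus a smooth $\cO(\epsilon)$ perturbation. For small $\epsilon$ it is strictly convex there for every $\cV$, and has a unique minimizer in the interior. By the implicit function theorem this minimizer is smooth in $(\cV,\theta)$, and it vanishes at $\epsilon=0$. It is therefore $\cO(\epsilon)$, which proves (i). By Taylor's theorem the minimum value is, up to a term independent of $\cV$,
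\begin{equation}
	\label{eqn:F}
	F(\cV)=\epsilon^2\big[q+\gamma\cdot\delta B+\epsilon F_1(\cV;\theta)\big]\,,
\end{equation}
where $\gamma\cdot\delta B=\sum\gamma_{\alpha\ha}\delta B_{\alpha\ha}$. The function $F_1$ is smooth, and invariant under rephasing and conjugation of $\cV$.

We next show that $F_1$ is a smooth function of $B$, even where $J=0$. This is what makes $\epsilon_0$ independent of $\cV_0$. We use Schwarz's theorem \cite{Schwarz}: if a compact Lie group acts orthogonally on $\mathbb{R}^n$, and $I_1,\ldots,I_m$ generate its invariant polynomials, then every smooth invariant function has the form $\phi(I_1,\ldots,I_m)$ with $\phi$ smooth on $\mathbb{R}^m$. Extend $F_1$ to all complex $3\times3$ matrices $M$ by evaluating it at $M(M^\dagger M)^{-1/2}$ and multiplying by a cutoff in $\|M^\dagger M-1\|^2$. After a similar cutoff in $\theta$, on which the group acts trivially, the theorem applies.

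It remains to see that on $U(3)$ the invariant polynomials are polynomials in $B$ (see also Ref.~\cite{JM}). Draw an edge $\alpha\to\ha$ for each factor $\cV_{\alpha\ha}$ in a monomial, and a reversed edge for each factor $\cV^*_{\alpha\ha}$. Rephasing invariance balances the edges at every vertex, so the monomial factorizes into cycles of length two, four or six. Two-cycles are entries of $B$. Four-cycles have imaginary part $\pm J$, and their real parts follow from unitarity, as in
\begin{equation}
	2\,\mathrm{Re}(\cV_{11}\cV_{22}\cV_{12}^*\cV_{21}^*)=B_{31}B_{32}-B_{11}B_{12}-B_{21}B_{22}\,.
\end{equation}
Taking the squared modulus of a four-cycle shows that $J^2$ is a polynomial in $B$. A six-cycle such as $\cV_{11}\cV_{22}\cV_{33}\cV_{12}^*\cV_{23}^*\cV_{31}^*$ reduces to shorter cycles through $\cV_{33}\cV_{31}^*=-\cV_{13}\cV_{11}^*-\cV_{23}\cV_{21}^*$. Every rephasing invariant is thus a polynomial in $B$ plus $J$ times another, and invariance under conjugation removes the second term. Hence $F_1=\phi(B;\theta)$, with $\phi$ smooth for all $B$ with unit row and column sums.

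For $\gamma=0$, eqs.~\eqref{eqn:growth} and \eqref{eqn:F} give $F(\cV)-F(\cV_0)\geq\epsilon^2(k\|\delta B\|^2-C\epsilon\|\delta B\|)$ for a constant $C$. So every global minimum has $\delta B=\cO(\epsilon)$. To remove this shift, choose $\gamma$ to solve
\begin{equation}
	\gamma=-\epsilon\,\nabla\phi(B^0;\epsilon,B^0,\gamma)\,,
\end{equation}
where $\nabla$ is the gradient along $\cT$ in the first argument. For small $\epsilon$ the right side is a contraction of the unit ball of $\cT$. There is then a unique solution, which is $\cO(\epsilon)$ and continuous in $B^0$. It cancels the term linear in $\delta B$ in $\gamma\cdot\delta B+\epsilon\phi$. The second derivatives of $\phi$ are bounded on the convex set of doubly stochastic matrices, so with a constant $C'$,
\begin{equation}
	\label{eqn:final}
	F(\cV)-F(\cV_0)\geq\epsilon^2(k-C'\epsilon)\,\|\delta B\|^2\,.
\end{equation}
For $\epsilon<k/C'$ the global minima have $B=B^0$, so that $\cV$ is $\cV_0$ or $\cV_0^*$ up to rephasing. The matrices $\Delta$ and $\hat\Delta$ are then fixed, and the remaining freedom in $U$ and the $v_f$ is a flavor rotation. This proves (ii).

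Finally, let $J(\cV_0)\neq0$, so that $B$ is a local coordinate near $\cV_0$ modulo rephasing. By eq.~\eqref{eqn:final}, $F$ has a positive definite Hessian there, and away from the orbits of $\cV_0$ and $\cV_0^*$ it exceeds its minimum by a positive amount. A sufficiently small change in any of the couplings of eq.~\eqref{eqn:V} preserves the reduction to $E$ and the convexity in $(\Delta,\hat\Delta)$. It changes $F$ and its first two derivatives by arbitrarily little. The global minimum therefore remains a single CP-conjugate pair of orbits with $J\neq0$, and moves continuously. This proves (iii).

\end{document}
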